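\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\And}{\mathbin{\&}}
\newcommand{\lc}{{\lhd}}
\newcommand{\lce}{{\trianglelefteqslant}}
\newcommand{\rc}{{\rhd}}
\newcommand{\rce}{{\trianglerighteqslant}}
\newcommand{\ctx}{{\odot}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\arc}[1]{\xrightarrow{\,#1\,}}
\newcommand{\sig}[1]{\mathit{#1}}
\DeclareMathOperator{\shift}{shift}
\DeclareMathOperator{\ray}{ray}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy

\title{Hardest languages for grammars\\ with two-sided context operators}
\author{Claude}
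\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mrykhin and Okhotin
(``The hardest language for grammars with context operators'', arXiv, 2020)
extended Greibach's hardest language theorem
to grammars with left context operators,
and asked whether it also holds for two-sided contexts.
This paper gives a positive answer:
the languages of grammars with two-sided contexts
are, up to the empty string,
exactly the inverse homomorphic images of one such language.
The same is proved for \emph{linear} grammars with two-sided contexts,
although without contexts the linear families have no hardest languages.
Each of the new hardest languages is over two symbols
and has a grammar with one nonterminal symbol, and both numbers are optimal.
The homomorphism for a grammar $G$ is computed in polynomial time,
and its images have length $O(|G|^2 \log |G|)$.
All these bounds hold for left contexts as well,
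where the earlier construction used 6 symbols, 14 nonterminals
and a normal form with a sextuple exponential bound on its size.
\end{abstract}

\section{Introduction}

A rule of a \emph{conjunctive grammar}~\cite{Conjunctive}
may impose several conditions on the same substring.
Barash and Okhotin added conditions on the text surrounding the substring,
first on its left~\cite{Contexts}, and then on both sides~\cite{TwoSided}.
In their \emph{grammars with two-sided contexts}, the rule
\begin{equation*}
	A \to BC \And \lc D \And \rc E
\end{equation*}
assigns the property $A$ to a substring of the form $BC$,
provided that the entire text before it has the property $D$
and the entire text after it has the property $E$.
Information can thus travel back and forth along the input
an unbounded number of times.
Nevertheless, as shown by Rabkin~\cite{Rabkin},
cubic time is still enough for parsing.

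A language $L_0$ in a family is \emph{hardest}
if every language in the family is, up to the empty string,
of the form $h^{-1}(L_0)$ for a homomorphism $h$.
The notion goes back to Greibach~\cite{Greibach},
who found such a language for ordinary (context-free) grammars.
Okhotin~\cite{ConjunctiveHardest} did the same for conjunctive and Boolean grammars.
Restricting concatenation to be linear destroys this property,
both for ordinary grammars (Boasson and Nivat~\cite{BoassonNivat})
and for conjunctive grammars (Mrykhin and Okhotin~\cite{Cellular}).

The closest earlier result is the hardest language for grammars with left contexts,
due to Mrykhin and Okhotin~\cite{Source}.
It is a language over 6 symbols, given by a grammar with 14 nonterminals.
A grammar is reduced to it by way of the \emph{even-odd normal form},
for which they prove a sextuple exponential upper bound on the size.
They left two cases open:
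grammars with two-sided contexts,
for which they expected more elaborate normal forms to be needed,
and linear grammars with left contexts~\cite{ContextsLinear}.

This paper settles the first case, together with its linear counterpart.
The only normal form required is a weak one,
obtained in Section~\ref{s:nf} with a linear increase in size.
It leaves circular dependencies in the grammar.
In Section~\ref{s:hardest}, these are resolved by the hardest grammar itself:
the image of each symbol contains many copies of the list of rules,
and a counting argument shows that linearly many copies suffice,
regardless of the length of the input.
This gives a hardest language for two-sided contexts,
with images of length $O(|G|^2 \log |G|)$.
Deleting two rules from its grammar gives a hardest language for left contexts,
with the same bound.

In Section~\ref{s:linear}, a hardest language is constructed
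for linear grammars with two-sided contexts.
The contexts are used to move the input into a short segment of its own image,
and the room so gained allows a simulation
in which both ends of a substring move at every step.

In Section~\ref{s:one}, all these languages are brought down
to two symbols and one nonterminal (Theorem~\ref{t:main}),
and images of length $\Omega(|G| \log |G|)$ are shown to be necessary.
Closure of both two-sided families under inverse homomorphisms,
established in Section~\ref{s:closure},
turns the results into characterizations.
The case of linear grammars with left contexts only is not settled here.

\section{Grammars with two-sided context operators}\label{s:def}

\begin{definition}[Barash and Okhotin~\cite{TwoSided}]
A grammar with two-sided contexts is a quadruple $G=(\Sigma,N,R,S)$,
where $\Sigma$ and $N$ are disjoint finite sets of terminal and nonterminal symbols,
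$S \in N$, and $R$ is a finite set of rules
$A \to \Phi_1 \And \ldots \And \Phi_k$, with $A \in N$.
Each conjunct $\Phi_i$ is either a string $\alpha \in (\Sigma \cup N)^*$,
called a base conjunct,
or is of the form $\ctx\alpha$,
for a context operator $\ctx \in \{\lc, \lce, \rce, \rc\}$.
Every rule has at least one base conjunct.
\end{definition}

A grammar \emph{with left contexts} uses only the operators $\lc$ and $\lce$,
and a \emph{conjunctive} grammar uses none.
A grammar is \emph{linear}
if each conjunct has at most one occurrence of a nonterminal.
The size $|G|$ is $|\Sigma|+|N|$ plus the total length of the rules.

The semantics is conveniently stated in terms of positions in a fixed string.

\begin{definition}[Barash and Okhotin~\cite{TwoSided}]
Let $w=a_1 \ldots a_n$.
A proposition $A(i,j)$, with $0 \leqslant i \leqslant j \leqslant n$,
states that the substring $a_{i+1} \ldots a_j$ of $w$ has the property $A$.
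The axioms are $a_i(i-1,i)$.
For a string $\alpha=s_1 \ldots s_\ell$ over $\Sigma \cup N$,
write $\alpha(i,j)$ if there are positions $i=k_0 \leqslant \ldots \leqslant k_\ell=j$
with all $s_t(k_{t-1},k_t)$ already derived.
The conjuncts
\begin{equation*}
	\alpha, \quad \lc\alpha, \quad \lce\alpha, \quad \rce\alpha, \quad \rc\alpha
\end{equation*}
hold on $(i,j)$ if, respectively,
\begin{equation*}
	\alpha(i,j), \quad \alpha(0,i), \quad \alpha(0,j), \quad \alpha(i,n), \quad \alpha(j,n).
\end{equation*}
Once all conjuncts of a rule for $A$ hold on $(i,j)$, one may derive $A(i,j)$.
The string $w$ is in $L(G)$ if $S(0,n)$ is derivable.
\end{definition}

A language $L$ \emph{reduces} to $L_0$
if $L \setminus \{\epsilon\}=h^{-1}(L_0)$ for a non-erasing homomorphism $h$.
If $\epsilon \in L$, this gives $L=h^{-1}(L_0 \cup \{\epsilon\})$.
Reductions can be composed.
A member of a family is \emph{hardest} if all members reduce to it.

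All constructions start with the usual splitting of long rules (cf.~\cite{TwoSided}).
Throughout, a rule $A \to B$ is regarded as $A \to B \And B$ where necessary.

\begin{lemma}\label{l:elementary}
Every grammar $G$ can be transformed in polynomial time
to an equivalent grammar of size $O(|G|)$, using the same context operators,
with rules of the form
\begin{equation*}
	A \to \epsilon, \quad A \to aB, \quad A \to Ba, \quad A \to BC, \quad
	A \to B \And C, \quad A \to B \And \ctx D.
\end{equation*}
If $G$ is linear, then rules $A \to BC$ are not needed.
\end{lemma}
\begin{proof}
The string in each conjunct is defined by a chain of new nonterminals
that remove one symbol at a time, from either end.
A nonterminal is removed only when there are nonterminals at both ends
of a string of length at least two, which never happens in a linear grammar.
Each rule is then assembled from one of its base conjuncts
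by adding the other conjuncts one by one.
\end{proof}

\section{A normal form of linear size}\label{s:nf}

In the following normal form,
the empty string occurs only as a context,
and contexts are tested only at single symbols.

\begin{definition}
A grammar is in the weak normal form
if it has distinguished nonterminals $T_a$, for $a \in \Sigma$, and $Z \neq S$,
whose only rules are $T_a \to a$ and $Z \to \epsilon$,
and all its other rules are of the form
\begin{equation*}
	A \to BC, \qquad A \to B \And C, \qquad A \to \Sigma \And \ctx D
	\qquad (B,C,D \in N, \; B,C \neq Z).
\end{equation*}
The last of these stands for the rules $A \to a \And \ctx D$ for all $a \in \Sigma$,
and is counted as one rule.
\end{definition}

Clearly, all nonterminals other than $Z$ then define only non-empty substrings.

\begin{theorem}\label{t:nf}
For every grammar with two-sided contexts $G$,
one can construct in polynomial time a grammar in the weak normal form
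for $L(G) \setminus \{\epsilon\}$, with $O(|G|)$ nonterminals and rules.
It uses left (right) context operators only if $G$ does.
\end{theorem}

The known elimination of empty substrings~\cite{TwoSided}
lists the sets of contexts in which a nonterminal defines $\epsilon$.
Here, a property of an empty substring is instead stored
in the non-empty substrings adjacent to it.

\begin{proof}
Apply Lemma~\ref{l:elementary},
and replace the terminals in the rules $A \to aB$ and $A \to Ba$ by new nonterminals.
Given a new nonterminal with the rule $C \to \epsilon \And \lc D$,
a rule $A \to B \And \lc D$ can be written as $A \to CB$,
and a rule $A \to B \And \lce D$ as $A \to BC$.
Right contexts are treated symmetrically.
The rules now have the six forms in the left column of the table below.

For each nonterminal $A$, the new grammar has three nonterminals $A^+$, $A^\ell$, $A^r$.
For $i<j$, the propositions $A^+(i,j)$, $A^\ell(i,j)$ and $A^r(i,j)$
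are meant to express $A(i,j)$, $A(i,i)$ and $A(j,j)$, respectively.
The initial symbol is $S^+$.
All non-empty substrings are defined by the rules $U \to UU$ and $U \to T_a$.
The first and the last symbol are defined by
$I \to \Sigma \And \lc Z$ and $I' \to \Sigma \And \rc Z$;
each of these two rules is included only if its nonterminal is used below.
For each $A$, there are rules $A^\ell \to A^\ell U$ and $A^r \to U A^r$.
The old rules are translated as follows.
\begin{equation*}
\begin{array}{l@{\qquad}l}
A \to \epsilon & A^\ell \to U, \quad A^r \to U \\[2pt]
A \to a & A^+ \to T_a \\[2pt]
A \to B \And C & A^+ \to B^+ \And C^+, \quad A^\ell \to B^\ell \And C^\ell, \quad A^r \to B^r \And C^r \\[2pt]
A \to BC & A^+ \to B^+C^+ \mid B^\ell \And C^+ \mid B^+ \And C^r, \\
	& A^\ell \to B^\ell \And C^\ell, \quad A^r \to B^r \And C^r \\[2pt]
A \to \epsilon \And \lc D & A^r \to \Sigma \And \lce D^+, \quad
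	A^\ell \to \Sigma \And \lc D^+ \mid D^\ell \And I \\[2pt]
A \to \epsilon \And \rc D & A^\ell \to \Sigma \And \rce D^+, \quad
	A^r \to \Sigma \And \rc D^+ \mid D^r \And I'
\end{array}
\end{equation*}
Each new rule is a valid implication under the intended meaning,
so only true propositions are derived.

The converse is proved by induction on the derivation of $A(i,j)$, in the following form:
if $i<j$, then $A^+(i,j)$ is derivable,
and if $i=j$, then so are $A^\ell(i,k)$ for all $k>i$ and $A^r(k,i)$ for all $k<i$.
For the first four kinds of rules this is immediate;
the three rules for $A^+$ obtained from $A \to BC$
cover the cases of no empty factor, an empty left factor and an empty right factor.
Let $A(i,i)$ be derived by $A \to \epsilon \And \lc D$.
If $i>0$, the induction hypothesis gives $D^+(0,i)$,
whence $A^r(i-1,i)$ and, if $i<n$, also $A^\ell(i,i+1)$.
If $i=0<n$, it gives $D^\ell(0,1)$, whence $A^\ell(0,1)$.
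Longer substrings are obtained by appending $U$.
The last kind of rule is symmetric.
\end{proof}

\section{Hardest language with two-sided contexts}\label{s:hardest}

\begin{theorem}\label{t:general}
There is a grammar with two-sided contexts $G_1$,
such that, for every grammar with two-sided contexts $G$,
the language $L(G)$ reduces to $L(G_1)$.
The homomorphism is computed from $G$ in polynomial time,
and the image of each symbol has length $O(|G|^2 \log |G|)$.
The same holds for grammars with left contexts and for conjunctive grammars,
with $G_1$ in the respective class.
\end{theorem}

As in the earlier constructions~\cite{Greibach,ConjunctiveHardest,Source},
the rules of $G$ are written into the image of every symbol,
and the hardest grammar matches names written at the two ends of a substring.
The images will be \emph{walks}, in the following sense.

Let $O$ be a fixed finite set of \emph{operations},
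containing $\op{t}$ (terminal) and $\op{n}$ (idle),
and let $\Omega=\{\,[\,,\,]\,,0,1\} \cup O$.
Given a finite set of \emph{labels} $N$,
assign to each $A \in N$ its own name $\bar{A} \in \{0,1\}^+$ of length $O(\log |N|)$.
An \emph{arc} $A \arc{o} B$ is the string $[\bar{A}\,o\,\bar{B}^R]$,
where the second name is reversed.
A \emph{walk} is a non-empty concatenation of arcs,
each beginning with the label with which the previous one ends.
The boundaries of its arcs are called \emph{nodes},
and are numbered consecutively from 0.
The label at a node $p$ is denoted by $\lambda(p)$.

With $\Delta=\Omega \setminus \{\op{t}\}$, consider the patterns
\begin{equation*}
	K_o=[\,\{0,1\}^+ \, o \, \{0,1\}^+\,], \qquad
	W_d=[\,\Delta^+ (\op{t}\,\Delta^+)^d\,], \qquad
	W_*=[\,\Omega^+\,], \qquad
	P=W_0.
\end{equation*}
Among the substrings of a walk,
$K_o$ describes the arcs with the operation $o$,
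$W_d$ describes the subwalks with exactly $d$ terminal arcs,
and $W_*$ describes all subwalks.
The subwalks that \emph{begin and end with the same label}
are those defined by the nonterminal $E$, with the rules
\begin{equation}\label{e:E}
	E \to [\,F\,], \qquad
	F \to 0F0 \mid 1F1 \mid o \mid o\,\Omega^+ o' \qquad (o,o' \in O).
\end{equation}

A conjunct with factors $\Gamma^+$, for $\Gamma \subseteq \Omega$,
and with at most one nonterminal, is an abbreviation.
If its string is $c\beta c'$, with $c,c' \in \Omega$,
then it is replaced by $c\langle\beta\rangle c'$;
any other string $\beta$ is replaced by $\langle\beta\rangle$.
Here $\langle\beta\rangle$ are new nonterminals, separate for each conjunct,
with the rules $\langle c\beta\rangle \to c\langle\beta\rangle$
and $\langle\Gamma^+\beta\rangle \to c\langle\Gamma^+\beta\rangle \mid c\langle\beta\rangle$
for $c \in \Gamma$.
When $\beta$ begins with the nonterminal,
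factors are removed from the right in the same way.
Finally, $\langle B\rangle$ stands for $B$, and $\langle\epsilon\rangle$ is omitted.
All these rules are linear.

\medskip
Now let $G=(\Sigma,N,R,S)$ be in the weak normal form.
Its nonterminals serve as labels, and
$O=\{\op{t},\op{n},\op{e},\circ,\wedge,\wedge',\lc,\lce,\rce,\rc\}$.
The rules are represented by short walks, called \emph{records}.
\begin{equation*}
\begin{array}{l@{\qquad}l}
Z \to \epsilon & Z \arc{\op{e}} Z \\
A \to BC & B \arc{\circ} A \arc{\circ} C \\
A \to B \And C & B \arc{\wedge} C \arc{\wedge} A
	\quad\text{and}\quad A \arc{\wedge'} C \arc{\wedge'} B \\
A \to \Sigma \And \ctx D, \;\; \ctx \in \{\lc,\lce\} & D \arc{\ctx} A \\
A \to \Sigma \And \ctx D, \;\; \ctx \in \{\rc,\rce\} & A \arc{\ctx} D
\end{array}
\end{equation*}
Let $\Pi$ be a walk from $S$ to $S$, with $O(|N|+|R|)$ arcs,
made of all records and of idle arcs,
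so that there is an idle arc on each side of every record,
and every label occurs at an inner node.
Define
\begin{equation}\label{e:h}
	h(a)=\Pi^m \cdot
	\big(S \arc{\op{n}} T_a \arc{\op{t}} T_a \arc{\op{n}} S\big) \cdot \Pi^m,
	\qquad \text{where } m=8|N|+1.
\end{equation}
For $w=a_1 \ldots a_n$, with $n \geqslant 1$, the string $h(w)$ is a walk from $S$ to $S$.
Its terminal arcs split the nodes into \emph{gaps} $0, \ldots, n$,
one for each position in $w$.
Denote by $\gamma(p)$ the gap containing $p$.

The grammar $G_1$ represents a proposition $A(i,j)$
by subwalks from gap $i$ to gap $j$, and does so in two ways.
The nonterminal $X$, which is the initial symbol, keeps the label $A$ at the right end,
and $Y$ keeps it at the left end.
In this grammar, $K_o$, $P$ and $W_1$ are nonterminals, each defined by its pattern,
and the rules~\eqref{e:E} are included.
Derivations start from single arcs.
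\begin{subequations}
\begin{align}
\label{e:base}
X &\to K_{\op{t}} \mid K_{\op{e}} & Y &\to K_{\op{t}} \mid K_{\op{e}}
\intertext{Either end may move outwards within its gap,
as long as the meaningful label is retained. With $J \to P \And E$, this is done as follows.}
\label{e:slide}
X &\to PX \mid XJ & Y &\to YP \mid JY
\intertext{A conjunction is evaluated by moving over its record.}
\label{e:conj}
X &\to XK_\wedge K_\wedge \And XK_\wedge &
Y &\to K_{\wedge'}K_{\wedge'}Y \And K_{\wedge'}Y
\intertext{For a concatenation, the record lies between the two factors,
and its middle label is copied to one of the ends.}
\label{e:cat1}
X &\to XK_\circ X' & Y &\to Y'K_\circ Y \\
\label{e:cat2}
X' &\to K_\circ YP \And E & Y' &\to PXK_\circ \And E
\end{align}
Finally, there are rules $X \to H$ and $Y \to H$,
where $H$ has one rule for each context operator.
\begin{equation}\label{e:ctx}
\begin{aligned}
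H &\to W_1 \And E \And \ctx XK_\ctx && (\ctx \in \{\lc,\lce\}) \\
H &\to W_1 \And E \And \ctx K_\ctx Y && (\ctx \in \{\rc,\rce\})
\end{aligned}
\end{equation}
\end{subequations}
The nonterminals in these rules define only strings that begin with $[$ and end with $]$.
In $h(w)$ such strings are subwalks,
and so the arguments of propositions are written as nodes.

\begin{lemma}\label{l:sound}
If $X(p,q)$ is derivable for $h(w)$ and $\lambda(q)=A$,
or if $Y(p,q)$ is derivable and $\lambda(p)=A$,
then $A(\gamma(p),\gamma(q))$ is derivable in $G$ for $w$.
\end{lemma}
\begin{proof}
Induction on the derivation; by symmetry, it is enough to consider $X$.
The rules~\eqref{e:base} yield $T_{a_i}(i-1,i)$ and $Z(i,i)$.
The rules~\eqref{e:slide} change neither the gaps nor the label at the right end.

In~\eqref{e:conj}, the last two arcs form a record $B \arc{\wedge} C \arc{\wedge} A$,
because distinct records are separated by idle arcs.
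The premises $X(p,q-2)$ and $X(p,q-1)$ give $B$ and $C$ on $(\gamma(p),\gamma(q))$,
and the rule $A \to B \And C$ applies.

In \eqref{e:cat1}--\eqref{e:cat2}, the premises are $X(p,s)$ and $Y(s+2,q')$,
with $\gamma(q')=\gamma(q)$.
The nodes $s,s+1,s+2$ form a record, and $\lambda(s+1)=\lambda(q)$ due to $E$.
So the record is $B \arc{\circ} A \arc{\circ} C$,
and the rule $A \to BC$ applies
to $B(\gamma(p),\gamma(s))$ and $C(\gamma(s),\gamma(q))$.

In~\eqref{e:ctx}, the base conjuncts ensure
$\gamma(q)=\gamma(p)+1$ and $\lambda(p)=\lambda(q)=A$.
For $\ctx=\lc$, the arc ending at $p$ is a record $D \arc{\lc} A$,
and the premise $X(0,p-1)$ gives $D(0,\gamma(p))$.
Thus the rule $A \to \Sigma \And \lc D$ applies.
For $\lce$, replace $p$ by $q$. The right contexts are symmetric.
\end{proof}

In the other direction, the concern is that the ends of subwalks move only outwards,
and so they might run out of room.
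Indeed, unboundedly many propositions may share a position.
The point of the next proof is that only boundedly many of them
contribute to the room needed for any given one.

Let $r_k(d)$ be the node at which the $d$-th copy of $\Pi$ in gap $k$ ends,
with $r_k(0)$ the beginning of the first copy.
Symmetrically, let $\ell_k(d)$ be the node at which the $d$-th copy from the end begins,
with $\ell_k(0)$ the end of the last copy.
As every gap has at least $m$ copies,
\begin{equation}\label{e:room}
	r_k(4|N|+1) \leqslant \ell_k(4|N|).
\end{equation}

\begin{lemma}\label{l:complete}
If $w \in L(G)$, then $h(w) \in L(G_1)$.
\end{lemma}
\begin{proof}
Call a proposition $A(i,j)$, with $i<j$, \emph{$X$-available with margins $(d,e)$},
if $X(p,q)$ is derivable
for all $p \leqslant \ell_i(d)$ in gap $i$
and all $q \geqslant r_j(e)$ in gap $j$ with $\lambda(q)=A$.
Define \emph{$Y$-availability} in the same way,
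using $Y(p,q)$ and the condition $\lambda(p)=A$ instead.
Availability is preserved when the margins grow.
By~\eqref{e:slide}, in order to establish it,
it suffices to derive a single such proposition, with the right label and gaps,
in which $p \geqslant \ell_i(d)$ and $q \leqslant r_j(e)$.

Fix a derivation of $S(0,n)$ without repetitions,
and disregard the axioms and the propositions on $Z$.
At each moment, let $e_{ij}$ be twice the number of propositions derived so far
whose pair of arguments is in $\{(i,j),(0,j)\}$,
and let $d_{ij}$ be the same for $\{(i,j),(i,n)\}$.
Then $e_{0j} \leqslant e_{ij} \leqslant 4|N|$ and $e_{0j} \leqslant 2|N|$,
and likewise $d_{in} \leqslant d_{ij} \leqslant 4|N|$ and $d_{in} \leqslant 2|N|$.
It is claimed that, at each moment, every derived proposition $A(i,j)$ is
\begin{center}
	$X$-available with margins $(d_{in}+1,\,e_{ij})$, and \\
	$Y$-available with margins $(d_{ij},\,e_{0j}+1)$.
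\end{center}

The counters never decrease, so only the newly derived $A(i,j)$ has to be checked.
Below, the counters have their values before this step.
The step adds 2 to $e_{ij}$,
and so it is enough to prove $X$-availability with margins $(d_{in}+1,\,e_{ij}+2)$.
The proof of $Y$-availability with margins $(d_{ij}+2,\,e_{0j}+1)$ is its mirror image.

\begin{description}
\item[Rule $T_a \to a$.]
Apply~\eqref{e:base} to the terminal arc between gaps $i$ and $j$.

\item[Rule $A \to B \And C$.]
Let $p=\ell_i(d_{in}+1)$,
and let $q$ be the last node of the record $B \arc{\wedge} C \arc{\wedge} A$
in copy number $e_{ij}+1$ of gap $j$.
The claim for the premises gives $X(p,q-2)$ and $X(p,q-1)$,
and~\eqref{e:conj} gives $X(p,q)$.

\item[Rule $A \to BC$.]
Let the premises be $B(i,k)$ and $C(k,j)$.
Take the record of this rule in copy number $4|N|+1$ of gap $k$,
with nodes $s,s+1,s+2$.
Let $p=\ell_i(d_{in}+1)$ and $q'=r_j(e_{0j}+1)$.
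By~\eqref{e:room}, $s \geqslant r_k(e_{ik})$ and $s+2 \leqslant \ell_k(d_{kj})$,
so the claim gives $X(p,s)$ and $Y(s+2,q')$.
Let $q$ be an inner node labelled $A$ in the copy of $\Pi$ beginning at $q'$.
Then \eqref{e:cat2} gives $X'(s+1,q)$ and \eqref{e:cat1} gives $X(p,q)$,
where $q \leqslant r_j(e_{0j}+2) \leqslant r_j(e_{ij}+2)$.

\item[Rule $A \to \Sigma \And \ctx D$.]
Here $j=i+1$.
Take the record of this rule
in copy number $d_{in}+1$ from the end of gap $i$,
and in copy number $e_{0j}+1$ of gap $j$.
Let $p$ and $q$ be the nodes of these two records that stand for the left-hand side $A$.
It suffices to derive $H(p,q)$, and the conjuncts $W_1$ and $E$ hold.

If $\ctx=\lce$, then the premise is $D(0,j)$.
Since $q-1 \geqslant r_j(e_{0j})$, the claim gives $X(0,q-1)$, as required.

If $\ctx=\lc$, then the premise is $D(0,i)$,
and $p-1 \geqslant r_i(4|N|+1)$ by~\eqref{e:room}.
For $i>0$, the claim gives $X(0,p-1)$.
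For $i=0$, necessarily $D=Z$,
and $X(0,p-1)$ is obtained by \eqref{e:base} and~\eqref{e:slide}
from the record $Z \arc{\op{e}} Z$ in the first copy of $\Pi$.

The operators $\rce$ and $\rc$ are symmetric to these two,
with $Y$ defining a suffix of $h(w)$.
\end{description}
Thus $S(0,n)$ is $X$-available.
The last node of $h(w)$ is labelled $S$, and so $X$ defines the whole string.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Transform $G$ by Theorem~\ref{t:nf}, and take the homomorphism~\eqref{e:h}.
It is a reduction by Lemmata \ref{l:sound} and~\ref{l:complete},
and because $\epsilon \notin L(G_1)$.
Each image has $O(|G|^2)$ arcs of length $O(\log |G|)$.
If $G$ has no right contexts, then $h(w)$ has no arcs with the operations $\rc$ and $\rce$,
and the two corresponding rules~\eqref{e:ctx} can be deleted from $G_1$.
If $G$ is conjunctive, all four can be deleted.
\end{proof}

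\section{Hardest language for linear grammars}\label{s:linear}

\begin{theorem}\label{t:linear}
There is a linear grammar with two-sided contexts $G_2$,
such that, for every linear grammar with two-sided contexts $G$,
the language $L(G)$ reduces to $L(G_2)$.
The homomorphism is computed from $G$ in polynomial time,
and the image of each symbol has length $O(|G|^2 \log |G|)$.
\end{theorem}

The rules \eqref{e:cat1} are no longer allowed.
A linear grammar can still pass a label from one end of a subwalk to the other,
but then both ends have to move.
In a long chain of rules $A \to aB$, the right end would run out of its gap.
The remedy is to rearrange the derivation first,
so that every extension of a substring moves both of its ends.
The rearranged derivations are described in the following notation,
which borrows the idea of signals from cellular automata~\cite{MazoyerTerrier}.

Let $\square$ be a new symbol, and let $f(a)=\square^7 a\,\square^8$ for $a \in \Sigma$.
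For $w=a_1 \ldots a_n$, with $n \geqslant 1$,
the symbols of $f(w)$ occupy the \emph{sites} $1, \ldots, 16n$,
and $a_k$ is at the site $16k-8$.
A \emph{pair} always means $(x,y)$ with $1 \leqslant x \leqslant y \leqslant 16n$.
For a set of pairs $B$, define the sets of pairs
\begin{align*}
	\shift_{d,e}(B) &= \set{(x,y)}{(x+d,y-e) \in B} && (1 \leqslant d,e \leqslant 5), \\
	\lft(B) &= \set{(x,y)}{(x,y') \in B \text{ for some } y'}, \\
	\rgt(B) &= \set{(x,y)}{(x',y) \in B \text{ for some } x'}.
\end{align*}

\begin{definition}
A signal program has a finite set of signals $N$,
including $S$, $\sig{First}$, $\sig{Last}$ and $T_a$ for $a \in \Sigma \cup \{\square\}$,
and finitely many instructions of the form
\begin{equation*}
	A \supseteq B \cap C, \qquad A \supseteq \shift_{d,e}(B), \qquad
	A \supseteq \lft(B), \qquad A \supseteq \rgt(B).
\end{equation*}
On an input $w$, the signals denote the least sets of pairs
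that satisfy the instructions and the following initial conditions:
$(8,8) \in \sig{First}$, $(16n-8,16n-8) \in \sig{Last}$,
and $(x,x) \in T_a$ whenever the site $x$ of $f(w)$ holds $a$.
The input is accepted if $(1,16n) \in S$.
\end{definition}

\begin{lemma}\label{l:program}
For every linear grammar with two-sided contexts $G$,
one can construct in polynomial time a signal program
with $O(|G|)$ signals and instructions that accepts $L(G) \setminus \{\epsilon\}$.
\end{lemma}
\begin{proof}
Unions and nested expressions can be used in instructions,
at the cost of one signal per subexpression.
Let $\ray_{d,e}(B)$ be the least $A$ with $A \supseteq B \cup \shift_{d,e}(A)$.
A set of sites is identified with the set of the corresponding pairs $(x,x)$,
and is called a \emph{mark}.
The following operations are available.
\begin{itemize}
\item
The mark of all left ends of pairs in $B$ is $\lft(B) \cap \bigcup_a T_a$,
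and similarly for right ends. The union is computed once.
\item
A mark $M$ can be \emph{carried across} $B$ from left to right,
by taking the right ends of $B \cap \lft(M)$,
and similarly from right to left.
\item
The left and the right ends of $\shift_{1,1}(M)$ are denoted by $M-1$ and $M+1$.
This moves every site of $M$ by one, except for the sites $1$ and $16n$, which are dropped.
\end{itemize}
The program has three parts, each depending only on itself and on the earlier ones.

\emph{Part 1: choosing a centre.}
The marks $\sig{Pow}$ and $\sig{Non}$ will separate the powers of two from the other sites.
By moving $\sig{First}$, put $4,8$ into $\sig{Pow}$ and $5,6,7$ into $\sig{Non}$.
Let
\begin{equation*}
	B \supseteq \shift_{1,2}(\sig{Pow}) \cup \shift_{1,2}(B \cap \lft(\sig{Non})).
\end{equation*}
Require each of $\sig{Pow}$ and $\sig{Non}$ to be closed
under carrying across $B$ from left to right,
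and let $\sig{Non} \supseteq M-1$, where $M$ is the mark of the right ends of $B$.

These instructions preserve the following invariant:
$\sig{Pow}$ contains only powers of two, not less than 4;
$\sig{Non}$ contains no powers of two;
and $B$ contains only pairs $(y-t,y+2t)$,
where $y \geqslant 4$ is a power of two and $1 \leqslant t \leqslant y/2$.
Indeed, either end of such a pair is a power of two exactly when $t=y/2$,
and $y+2t-1$ is odd.
Moreover, all sites from $4$ to $16n-8$ get classified.
To see this, write an even site $z$, with $8<z \leqslant 16n-8$, as $y+2t$,
where $y$ is the greatest power of two below $z$.
By induction, the sites $y-t, \ldots, y$ are classified.
Hence $(y-t,z) \in B$, which classifies both $z$ and $z-1$.

Now scan to the left from $\sig{Last}$:
\begin{align*}
	M_1 &\supseteq \sig{Last} \cup ((M_1 \cap \sig{Non})-1), \\
	M_2 &\supseteq ((M_1 \cap \sig{Pow})-1) \cup ((M_2 \cap \sig{Non})-1).
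\end{align*}
Then $M_2 \cap \sig{Pow}=\{c\}$,
where $2c$ is the greatest power of two not exceeding $16n-8$.
The number $c$ is a multiple of 4 and is greater than $4n-2$.
Therefore, $4n \leqslant c<8n$.

\emph{Part 2: contracting the input.}
A mark on a site $c+4t$ can be transferred to $c+t$.
For $t \geqslant 0$, carry it from right to left across $\ray_{1,4}(\{c\})$, to $c-t$,
and then from left to right across $\ray_{1,1}(\{c\})$.
For $t \leqslant 0$, use $\ray_{4,1}(\{c\})$ and the opposite directions;
take the union of the two results.
Since $|t|<3n$ for the sites between $8$ and $16n-8$,
all pairs involved are within range.

Let $\pi(i)=\frac{3c}{4}+4i$.
The transfer takes the site $16k-8$ of $a_k$ to $\pi(k)-2$.
Applying it to $T_a$, for $a \in \Sigma$, to $\sig{First}$ and to $\sig{Last}$,
and moving the results by two sites, one obtains the marks
\begin{equation*}
	\sig{Next}_a=\set{\pi(k-1)}{a_k=a}, \quad
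	\sig{Prev}_a=\set{\pi(k)}{a_k=a}, \quad \{\pi(0)\}, \quad \{\pi(n)\}.
\end{equation*}
Their union is $\sig{Pos}=\{\pi(0), \ldots, \pi(n)\}$.

\emph{Part 3: simulating the grammar.}
The substring from $i$ to $j$ is represented by
\begin{equation*}
	\varphi(i,j)=\big(\pi(i)-(j-i),\;\pi(j)+(j-i)\big).
\end{equation*}
This map is injective on $\mathbb{Z}^2$.
For $0 \leqslant i \leqslant j \leqslant n$,
both coordinates lie between $2n$ and $11n$, so that $\varphi(i,j)$ is a pair.
The operation $\shift_{5,1}$ takes $\varphi(i,j)$ to $\varphi(i-1,j)$,
and $\shift_{1,5}$ takes it to $\varphi(i,j+1)$.
Hence, for a mark $M \subseteq \sig{Pos}$,
the set $\ray_{1,5}(M)$ consists of all pairs $\varphi(i,j)$ with $\pi(i) \in M$,
and $\ray_{5,1}(M)$ of all those with $\pi(j) \in M$.

Let $G$ be as in Lemma~\ref{l:elementary}, and make each nonterminal a signal.
For a nonterminal $D$, the left ends of $D \cap \ray_{1,5}(\{\pi(0)\})$
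are the sites $\pi(0)-j$ with $\varphi(0,j) \in D$.
Carrying them from left to right across $\ray_{1,4}(\{\pi(0)\})$ gives the first of the marks
\begin{equation*}
	D^{\mathrm{pre}}=\set{\pi(j)}{\varphi(0,j) \in D}, \qquad
	D^{\mathrm{suf}}=\set{\pi(i)}{\varphi(i,n) \in D},
\end{equation*}
and the second is obtained symmetrically from $\{\pi(n)\}$.
The rules become the following instructions.
\begin{equation*}
\begin{array}{l@{\qquad}l}
A \to \epsilon & A \supseteq \sig{Pos} \\
A \to aB & A \supseteq \shift_{5,1}(B) \cap \ray_{1,5}(\sig{Next}_a) \\
A \to Ba & A \supseteq \shift_{1,5}(B) \cap \ray_{5,1}(\sig{Prev}_a) \\
A \to B \And C & A \supseteq B \cap C \\
A \to B \And \lc D & A \supseteq B \cap \ray_{1,5}(D^{\mathrm{pre}}) \\
A \to B \And \lce D & A \supseteq B \cap \ray_{5,1}(D^{\mathrm{pre}}) \\
A \to B \And \rce D & A \supseteq B \cap \ray_{1,5}(D^{\mathrm{suf}}) \\
A \to B \And \rc D & A \supseteq B \cap \ray_{5,1}(D^{\mathrm{suf}})
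\end{array}
\end{equation*}
If the signals hold the $\varphi$-images of some set of propositions,
then each right-hand side is the $\varphi$-image
of what the corresponding rule derives from them in one step.
Therefore, in the least solution, $A$ consists of all $\varphi(i,j)$ with $A(i,j)$ derivable.

If $S_G$ is the initial symbol of $G$,
then $S_G^{\mathrm{pre}} \cap \{\pi(n)\}$ is non-empty exactly when $w \in L(G)$.
The instruction $S \supseteq \rgt(\lft(S_G^{\mathrm{pre}} \cap \{\pi(n)\}))$
puts $(1,16n)$ into $S$ in this case, and leaves $S$ empty otherwise.
\end{proof}

\begin{lemma}\label{l:interpreter}
There is a linear grammar with two-sided contexts $G_2$,
such that the language of every signal program with $s$ signals and instructions
reduces to $L(G_2)$ by a homomorphism computable in polynomial time,
with images of length $O(s^2 \log s)$.
\end{lemma}
\begin{proof}
Use walks with the signals as labels.
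The operations are $\op{t}$, $\op{n}$, $\op{f}$, $\op{z}$, $\wedge$, $\op{l}$, $\op{r}$,
and $(d,e)$ for $1 \leqslant d,e \leqslant 5$.
The records are
$\sig{First} \arc{\op{f}} \sig{First}$, $\sig{Last} \arc{\op{z}} \sig{Last}$,
and one record for each instruction:
\begin{equation*}
\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
A \supseteq B \cap C\colon & B \arc{\wedge} C \arc{\wedge} A, &
A \supseteq \lft(B)\colon & A \arc{\op{l}} B, \\
A \supseteq \shift_{d,e}(B)\colon & B \arc{(d,e)} A, &
A \supseteq \rgt(B)\colon & B \arc{\op{r}} A.
\end{array}
\end{equation*}
Form $\Pi$ from these records as before,
and define $h$ on $\Sigma \cup \{\square\}$ by~\eqref{e:h}.
The reduction maps $w$ to $h(f(w))$.
In this walk, the site $x$ corresponds to the terminal arc between gaps $x-1$ and $x$.

The grammar $G_2$ has the initial symbol $X$, the rules~\eqref{e:E} and the rules below.
This time, $K_o$, $P$, $W_d$ and $W_*$ stand for the patterns themselves,
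so that each conjunct has at most one nonterminal.
\begin{subequations}
\begin{align}
\label{e:lslide}
X &\to X'P \And E & X' &\to PV \And E \\
\label{e:lbase}
V &\to K_{\op{t}} \\
\label{e:lends}
V &\to W_1K_{\op{f}} \And E \And \lc W_7 & V &\to W_1K_{\op{z}} \And E \And \rc W_8 \\
\label{e:lconj}
V &\to PXK_\wedge K_\wedge \And PXK_\wedge \And E \\
\label{e:lshift}
V &\to V_eW_e \And E & V_e &\to W_dXK_{(d,e)} \And E \\
\label{e:lright}
V &\to W_*K_{\op{t}}W_* \And E \And \rc QW_* &
Q &\to PK_{\op{r}} \And E \And \lce W_*XK_{\op{r}} \\
\label{e:lleft}
V &\to W_*K_{\op{t}}W_* \And E \And \lc W_*Q' &
Q' &\to K_{\op{l}}P \And E \And \rce K_{\op{l}}XW_*
\end{align}
\end{subequations}

It is first claimed, by induction on derivations,
that each of $X(p,q)$, $X'(p,q)$ and $V(p,q)$ implies
that $p$ and $q$ have the same label $A$, and $(\gamma(p)+1,\gamma(q)) \in A$.
In~\eqref{e:lslide}, one end stays in place,
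and the other moves within its gap and keeps its label due to $E$.
The rules \eqref{e:lbase}--\eqref{e:lends} express the initial conditions.
In~\eqref{e:lconj}, the subwalk ends with a record $B \arc{\wedge} C \arc{\wedge} A$,
and the premises put the pair into both $B$ and $C$.
In~\eqref{e:lshift}, the premise $X$ is followed by a record $B \arc{(d,e)} A$.
The two conjuncts $E$ copy the label $A$ to the left end and then to the right end,
while these ends pass over $d$ and $e$ sites, respectively.
In~\eqref{e:lright}, a proposition $Q(q,q')$ means that
$q'$ is in the same gap as $q$,
that it ends a record $B \arc{\op{r}} A$ with $A=\lambda(q)$,
and that $B$ contains a pair with the right end $\gamma(q)$.
Then $A$ contains all pairs with this right end,
and the first conjunct of the rule for $V$ ensures $\gamma(p)<\gamma(q)$.
The case of~\eqref{e:lleft} is symmetric.

Conversely, compute the least solution by adding one pair to one signal at a time.
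It is claimed that if $A$ is the $k$-th signal to receive a pair $(x,y)$,
then $X(p,q)$ is derivable for all nodes labelled $A$ with
$p \leqslant \ell_{x-1}(2k)$ in gap $x-1$ and $q \geqslant r_y(2k)$ in gap $y$.
By~\eqref{e:lslide}, it suffices to derive one proposition $V(p,q)$,
with these labels and gaps, in which $p>\ell_{x-1}(2k)$ and $q<r_y(2k)$.

For a symbol of $f(w)$, use~\eqref{e:lbase}.
For an instruction $A \supseteq B \cap C$,
the claim holds for $B$ and $C$ with $2k-2$ in place of $2k$.
Apply~\eqref{e:lconj} to the record in copy $2k-1$ of gap $y$,
with the premises beginning in copy $2k-1$ from the end of gap $x-1$,
and with $p$ an inner node labelled $A$ in copy $2k$ from the end.

In all other cases, let $p$ and $q$ be inner nodes labelled $A$
in the last copy of gap $x-1$ and in the first copy of gap $y$.
For the initial pairs of $\sig{First}$ and $\sig{Last}$,
choose $q$ at the end of the record and use~\eqref{e:lends}.
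Otherwise, the instruction has a single premise $(x',y') \in B$.
By the induction hypothesis, $X(p',q')$ is derivable
for all inner nodes labelled $B$,
with $p'$ in copy $2|N|+1$ from the end of gap $x'-1$,
and $q'$ in copy $2|N|+1$ of gap $y'$.
\begin{itemize}
\item
For $A \supseteq \shift_{d,e}(B)$, choose $q'$ at the beginning of the record.
Then \eqref{e:lshift} gives $V_e(p,q'+1)$ and $V(p,q)$.
\item
For $A \supseteq \rgt(B)$, where $y'=y$, choose $q'$ in the same way.
Then $q<q'$, and \eqref{e:lright} gives $Q(q,q'+1)$ and $V(p,q)$.
\item
For $A \supseteq \lft(B)$, where $x'=x$, choose $p'$ at the end of the record.
Then $p'<p$, and \eqref{e:lleft} gives $Q'(p'-1,p)$ and $V(p,q)$.
\end{itemize}
Both ends of $h(f(w))$ are labelled $S$.
By the two claims, $X$ defines this string if and only if $(1,16n) \in S$.
\end{proof}

Theorem~\ref{t:linear} is obtained by applying Lemma~\ref{l:interpreter}
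to the program given by Lemma~\ref{l:program}.

\section{Two symbols and one nonterminal}\label{s:one}

\begin{theorem}\label{t:main}
Consider any of the following classes:
grammars with two-sided contexts,
linear grammars with two-sided contexts,
grammars with left contexts,
conjunctive grammars.
The class contains a grammar $G_0$ over $\{0,1\}$ with a single nonterminal symbol,
such that $L(G)$ reduces to $L(G_0)$ for every grammar $G$ in the class.
The homomorphism is computed in polynomial time,
and its images have length $O(|G|^2 \log |G|)$.

No language over one symbol is hardest for the class,
and every hardest language requires images of length $\Omega(|G| \log |G|)$ in the worst case.
\end{theorem}

Different nonterminals will be told apart by the offsets of the ends of a substring.
Je\.z and Okhotin~\cite{JezOkhotin} used offsets for this purpose
in conjunctive grammars over a one-symbol alphabet.
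The version needed here applies to the following grammars.

\begin{definition}
A nonterminal $A$ borders on a nonterminal $B$ if, in some rule for $A$,
the symbol $B$ is the first or the last in a base conjunct,
or the last in a conjunct $\lce\alpha$,
or the first in a conjunct $\rce\alpha$.
A grammar is ordered if it has no empty base conjuncts,
and this relation has no cycles other than loops.
\end{definition}

\begin{lemma}\label{l:one}
For every ordered grammar $G$, the language $L(G)$ reduces
to the language of a one-nonterminal grammar over $\{0,1\}$,
which uses only the context operators of $G$, and is linear if $G$ is.
\end{lemma}
\begin{proof}
The grammar defines only non-empty substrings.
Delete the useless rules that contain $\lce\epsilon$ or $\rce\epsilon$,
or have their own left-hand side as a base conjunct.
Add a new initial symbol with the rule $A_1 \to S$,
and number the nonterminals as $A_1, \ldots, A_k$,
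so that $A_r$ borders on $A_s$ only if $r \leqslant s$.
With new symbols $b_1, \ldots, b_k, c_1, \ldots, c_k$,
let $x_r=b_1 \ldots b_{r-1}$ and $y_r=c_{r-1} \ldots c_1$, and define
\begin{equation*}
	g(a)=b_1 \ldots b_k \, a \, c_k \ldots c_1, \qquad g(A_s)=x_sXy_s,
\end{equation*}
where $X$ is the only nonterminal of the new grammar.
A rule for $A_r$ becomes a rule for $X$,
in which conjuncts $\alpha$, $\lc\alpha$, $\lce\alpha$, $\rce\alpha$, $\rc\alpha$
are replaced, respectively, by
\begin{equation*}
	x_r^{-1}g(\alpha)y_r^{-1}, \quad
	\lc g(\alpha)x_r, \quad
	\lce g(\alpha)y_r^{-1}, \quad
	\rce x_r^{-1}g(\alpha), \quad
	\rc y_rg(\alpha).
\end{equation*}
The inverses denote deletion of a prefix or a suffix,
which is possible by the choice of the numbering.

Let $\kappa=2k+1$.
It is claimed that $X(p,q)$ is derivable for $g(w)$ if and only if
$(p,q)=(\kappa i+r-1,\,\kappa j-r+1)$
for some proposition $A_r(i,j)$ derivable for $w$.
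The ``if'' part follows by translating the derivation step by step.

The converse is by induction on the derivation.
Note that $r$ is determined by either of $p$ and $q$ modulo $\kappa$.
Consider an occurrence of $X$ that came from $A_s$ in a rule for $A_r$.
As $s \geqslant 2$, in $g(\alpha)$ it stands between $b_{s-1}$ and $c_{s-1}$.
At least one of these two symbols survives the deletions,
because $A_r$ itself is not a base conjunct.
That symbol fixes the position of one end of $X$ modulo $\kappa$.
So, by the induction hypothesis,
the premise used for this occurrence represents a proposition on $A_s$,
and covers a string $x_s^{-1}g(u)y_s^{-1}$.
It follows that a base conjunct covers a string $x_r^{-1}g(v)y_r^{-1}$, with $v \neq \epsilon$.
This string begins with $b_r$ and ends with $c_r$,
and thus $(p,q)$ has the stated form, with $\alpha(i,j)$ true.
The numbers $i$ and $j$ are determined by $(p,q)$, and so are common to all conjuncts.
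In the same way, the four kinds of context conjuncts give
$\alpha(0,i)$, $\alpha(0,j)$, $\alpha(i,n)$ and $\alpha(j,n)$.
Hence the original rule derives $A_r(i,j)$.

For the whole string $g(w)$, the claim forces $r=1$, and so $g$ is a reduction.
Finally, replace the $t$-th terminal symbol by $01^t0$, for each $t \geqslant 1$,
both in $g$ and in the rules.
By induction, $X$ then defines only non-empty products of these codewords.
In a product of codewords, a codeword can occur only as one of the factors,
and therefore the derivations remain the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The grammars $G_1$ and $G_2$ are ordered.
Indeed, the nonterminals $\langle\beta\rangle$ of an abbreviated conjunct
border only on themselves and on those for shorter strings,
down to the nonterminal $B$ of that conjunct, if any.
The left-hand side borders on one of them
only if $B$ stands at an end of the conjunct.
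So it is enough to inspect the rules as written.
Suitable orders are
$X,Y,X',Y',H,J,E,F,K_o,P,W_1$ for $G_1$,
and $X,X',V,V_e,Q,Q',E,F$ for $G_2$.
Deleting rules keeps a grammar ordered.
It remains to compose the reductions of Theorems \ref{t:general} and~\ref{t:linear}
with the fixed homomorphism given by Lemma~\ref{l:one}.

An inverse homomorphic image of a language over one symbol
contains $ab$ if and only if it contains $ba$, and so it cannot be $\{ab\}$.

For the last assertion, take any function $\tau$ from $\{1, \ldots, s\}$ to itself.
The language $\set{a^{i-1}ba^{\tau(i)}}{1 \leqslant i \leqslant s}$
has an ordinary linear grammar of size $\Theta(s)$, with the rules
$A_i \to aA_{i+1}$ for $i<s$, $A_i \to bB_{\tau(i)}$, $B_j \to aB_{j-1}$ and $B_0 \to \epsilon$.
These $s^s$ languages are distinct, and so they need distinct homomorphisms.
Over a fixed target alphabet,
there are only $2^{O(\ell)}$ homomorphisms with $|h(a)|,|h(b)| \leqslant \ell$.
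Hence $\ell=\Omega(s \log s)$ for one of the languages.
\end{proof}

For left contexts, the reduction of the alphabet to two symbols, taken alone,
also follows from the closure under injective finite transductions proved in~\cite{Source}.

\section{Closure under inverse homomorphisms}\label{s:closure}

For left contexts, closure under inverse homomorphisms
is due to Mrykhin and Okhotin~\cite{Source}.
The following direct construction handles two-sided contexts and preserves linearity.

\begin{theorem}\label{t:closure}
Let $G$ be a grammar with two-sided contexts over $\Omega$,
and let $h \colon \Sigma^* \to \Omega^*$ be any homomorphism.
Then $h^{-1}(L(G))$ is defined by a grammar with two-sided contexts,
which is linear if $G$ is.
\end{theorem}
\begin{proof}
Let $G$ be as in Lemma~\ref{l:elementary},
and let $\Sigma_0=\set{a \in \Sigma}{h(a)=\epsilon}$.
For $w=a_1 \ldots a_n$, call $(i,d)$ an \emph{address}
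if either $i<n$ and $0 \leqslant d<|h(a_{i+1})|$, or $(i,d)=(n,0)$.
This is a condition of the form $a_{i+1} \ldots a_n \in M_d$, for a regular language $M_d$.
The map $(i,d) \mapsto |h(a_1 \ldots a_i)|+d$ is an increasing bijection
from the lexicographically ordered addresses onto the positions in $h(w)$.
The first address is the unique address $(k,0)$ with $a_1 \ldots a_k \in \Sigma_0^*$.
The successor of $(i,d)$ is $(i,d+1)$ if $d+1<|h(a_{i+1})|$,
and otherwise it is the unique address $(k,0)$ with $a_{i+1} \ldots a_k \in a_{i+1}\Sigma_0^*$.

The new grammar has nonterminals $A_{d,e}$, with $0 \leqslant d,e \leqslant \max_a |h(a)|$.
A proposition $A_{d,e}(i,j)$ is to mean that $(i,d)$ and $(j,e)$ are addresses,
and $A$ holds between the corresponding positions in $h(w)$.
The rules are translated as follows, for all values of the subscripts.
\begin{equation*}
\begin{array}{l@{\qquad}l}
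A \to \epsilon & A_{d,d} \to \epsilon \And \rc M_d \\
A \to BC & A_{d,e} \to B_{d,d'}C_{d',e} \\
A \to B \And C & A_{d,e} \to B_{d,e} \And C_{d,e} \\
A \to B \And \lc D & A_{d,e} \to B_{d,e} \And \lc \Sigma_0^*D_{0,d} \\
A \to B \And \lce D & A_{d,e} \to B_{d,e} \And \lce \Sigma_0^*D_{0,e} \\
A \to B \And \rce D & A_{d,e} \to B_{d,e} \And \rce D_{d,0} \\
A \to B \And \rc D & A_{d,e} \to B_{d,e} \And \rc D_{e,0}
\end{array}
\end{equation*}
Rules with a terminal $b$ are translated once for each $a \in \Sigma$ and $t \geqslant 0$,
such that $b$ is the $(t+1)$-th symbol of $h(a)$.
\begin{equation*}
\begin{array}{l@{\qquad}l@{\qquad}l}
& \text{if } t+1<|h(a)| & \text{if } t+1=|h(a)| \\[2pt]
A \to bB & A_{t,e} \to B_{t+1,e} \And \rce a\Sigma^* & A_{t,e} \to a\Sigma_0^*B_{0,e} \\
A \to Bb & A_{d,t+1} \to B_{d,t} \And \rc a\Sigma^* & A_{d,0} \to B_{d,t}\,a\Sigma_0^* \And \rc M_0
\end{array}
\end{equation*}
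The initial symbol has the rule $S' \to \Sigma_0^*S_{0,0}$.
The regular languages in these rules are implemented by additional linear rules.

By the description of the first address and of successors,
the applications of each original rule in $h(w)$
are exactly the applications of its translations in $w$,
with positions replaced by their addresses.
Induction on derivations, in either direction,
shows that each $A_{d,e}$ has its intended meaning.
Thus $S'(0,n)$ is derivable if and only if $h(w) \in L(G)$.
\end{proof}

The empty string can always be added to a language by a new initial symbol.
Together with Theorem~\ref{t:main}, this gives the following characterization.

\begin{corollary}
There are languages $L_0, L_0' \subseteq \{0,1\}^+$ with the following property.
A language $L$ has a grammar with two-sided contexts
if and only if $L \setminus \{\epsilon\}$ is an inverse homomorphic image of $L_0$,
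and it has a linear grammar with two-sided contexts
if and only if $L \setminus \{\epsilon\}$ is an inverse homomorphic image of $L_0'$.
\end{corollary}

\section{Conclusion}

Of the four families given by one-sided or two-sided contexts
and by linear or unrestricted concatenation,
three are now known to have hardest languages.
The fourth, that of linear grammars with left contexts,
is the subject of the second question of Mrykhin and Okhotin~\cite{Source},
and it remains open.
The method of Section~\ref{s:linear} does not apply to it,
since it moves information to the left.
By Theorem~\ref{t:main}, a negative answer would separate this family
both from grammars with left contexts
and from linear grammars with two-sided contexts.

The optimal length of the images lies between $|G| \log |G|$ and $|G|^2 \log |G|$,
up to constant factors.
The extra factor in the upper bound comes from repeating the list of rules,
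and it would be interesting to know whether circular dependencies
can be resolved at a lower cost.

\end{document}
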